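\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\INS}{\textnormal{\textsc{Insert}}\xspace}
\newcommand{\DK}{\textnormal{\textsc{Decrease-Key}}\xspace}
\newcommand{\DM}{\textnormal{\textsc{Delete-Min}}\xspace}
\newcommand{\eps}{\varepsilon}

\title{Optimal Partition-based Heaps without Element Pointers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partition-based heaps of Brodal, Iacono, Rysgaard, and Wild support insert and decrease-key in $O(\lg\lg n)$ and delete-min in $O(\lg n)$ amortized time, provided that decrease-key can follow a pointer to the element and unlink it. We remove this requirement and reduce insert to $O(1)$ time. Our decrease-key appends a new record to a list and leaves the old record where it is. In external memory, the heap keeps these comparison bounds and performs decrease-key with $O(\frac1B\log_{M/B}n)$ I/Os.

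We also prove matching lower bounds that place no restriction on the structure of the heap. Suppose that the other operations have polylogarithmic cost. Then decrease-key takes $\Omega(\lg\lg n)$ time in every heap based on lazy deletion. Under mild bounds on the cache and block sizes, it takes $\Omega(\lg\lg n)$ comparisons in every heap that spends at most $1/\lg^{\eps}n$ I/Os on it, and $\omega(1)$ comparisons in every heap that spends $o(1)$ I/Os on it.
\end{abstract}

\section{Introduction}

A \emph{priority queue}, or \emph{heap}, maintains elements whose keys can only be compared, under three operations:
\begin{itemize}
\item $\INS(e)$ adds the element $e$ and returns a handle for it.
\item $\DM()$ removes an element of minimum key and reports it.
\item $\DK(h,\mathit{key})$ lowers the key of the element with handle $h$ to $\mathit{key}$.
\end{itemize}
Fibonacci heaps~\cite{FT87} take amortized $O(1)$ time for \INS and \DK and $O(\lg n)$ time for \DM, where $\lg=\log_2$. Brodal, Iacono, Rysgaard, and Wild~\cite{BIRW26} come close with much simpler means. Their \emph{partition-based heaps} consist of $O(\lg n)$ unsorted lists separated by pivots, and take $O(\lg\lg n)$ time for \INS and \DK.

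Both structures begin a \DK by following the handle to the element's node. This step obliges the heap to keep track of where each element is, and in a large heap it typically causes a cache miss. It is the reason why external memory is left as future work in~\cite{BIRW26}. Implementations of Dijkstra's algorithm often avoid the step by \emph{lazy deletion}: they insert a second record with the smaller key and discard the stale record when it surfaces. Done in the usual way, this raises the cost of \DK to $\Theta(\lg n)$.

We show that the true cost of \DK without this step is $\Theta(\lg\lg n)$, and that a partition-based heap attains it. Section~\ref{sec:models} defines the two models in which we prove this.

\begin{theorem}\label{thm:lazy}
In the lazy-deletion model there is a deterministic linear-space heap with amortized time $O(1)$ for \INS, $O(\lg\lg n)$ for \DK, and $O(\lg n)$ for \DM, where $n$ is the current number of elements.
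\end{theorem}

In external memory, with cache size $M$ and block size $B$, the heap recognizes stale records by itself.

\begin{theorem}\label{thm:em}
Let $M\ge CB\lg n$ for a large constant $C$, and let $\sigma=\lceil\log_{M/B}n\rceil$. There is a deterministic heap for up to $n$ insertions with the following amortized costs.
\begin{center}\normalfont
\begin{tabular}{llll}
\toprule
 & Comparisons & Time & I/Os\\
\midrule
\INS & $O(1)$ & $O(\sigma)$ & $O(\sigma/B)$\\
\DK & $O(\lg\lg n)$ & $O(\lg\lg n+\sigma)$ & $O(\sigma/B)$\\
\DM & $O(\lg n)$ & $O(\sigma\lg n)$ & $O((\sigma/B)\lg n)$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

For $M/B=n^{\Omega(1)}$ we have $\sigma=O(1)$, so the running times are those of Theorem~\ref{thm:lazy}. Our main result is that the $\lg\lg n$ term is necessary in both theorems. Throughout, $\eps>0$ is a constant.

\begin{theorem}\label{thm:lb}
Consider a heap for up to $n$ insertions, possibly randomized but always correct. Counting only key comparisons and staleness tests, let its amortized cost be at most $c$ for \DK and at most $Q\ge\lg n$ for the other operations.
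\begin{enumerate}
\item[(a)] In the lazy-deletion model, $c\ge\frac14\lg\frac{\lg n}{\lg Q}-O(1)$.
\item[(b)] In external memory with $M\le n^{1-\eps}$, suppose that \DK takes at most $t$ amortized I/Os, the other operations take at most $tQ$, and $tB\le Q$. Then
\[
 c\;\ge\;\frac14\lg\min\Bigl\{\frac1{\sqrt t},\ \frac{\lg n}{\lg Q}\Bigr\}-O(1).
\]
\end{enumerate}
\end{theorem}

By part (a) and the sorting bound, Theorem~\ref{thm:lazy} is optimal. Part (b) with $t=O(\sigma/B)$ and $Q=O(\lg n)$ shows that the comparison bounds of Theorem~\ref{thm:em} are optimal for its I/O bounds whenever $B\ge\lg^{1+\eps}n$ and $M\le n^{1-\eps}$.

Part (b) also covers heaps with far weaker locality. Suppose that $\lg B\le\lg^{1-\eps}n$ and that \INS and \DM use polylogarithmically many comparisons and I/Os. Taking $Q=B\lg^{O(1)}n$, we find that a \DK with $1/\lg^\eps n$ I/Os needs $\Omega(\lg\lg n)$ comparisons, and that a \DK with $O(1)$ comparisons needs $\Omega(1)$ I/Os. Thus every heap with the Fibonacci bounds incurs $\Omega(1)$ cache misses per \DK.

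\subsection{Previous Work}

Several other heaps have a fast \DK, and all of them access the node of the element.
\begin{itemize}
\item Hollow heaps~\cite{HKTZ17} achieve the Fibonacci bounds. They delete lazily, but use the old node when they create the new one.
\item Slim and smooth heaps take $O(\lg\lg n)$ time~\cite{ST23}. Xu and Tarjan~\cite{XT26} have announced the same bound for pairing heaps.
\item The lazy partition heap of~\cite{BIRW26}, which builds on lazy search trees~\cite{SW20}, is our starting point. We keep its median split and, up to a constant, its concatenation rule. Stale records require a new analysis.
\end{itemize}

\subsubsection{Lower bounds}

Fredman~\cite{Fre99} and Iacono and \"Ozkan~\cite{IO14} prove $\Omega(\lg\lg n)$ bounds for two classes of algorithms that link heap-ordered trees. Neither class contains partition-based heaps. Eenberg, Larsen, and Yu~\cite{ELY17} bound the I/Os of heaps with \DK, but not their comparisons. Like theirs, our proof combines a hierarchical operation sequence with communication complexity. The simulation of memory accesses by a protocol is standard~\cite{MNSW98}, and Lemma~\ref{lem:comm} is a variant of P\u{a}tra\c{s}cu's bound for lopsided set disjointness~\cite{Pat11}.

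\subsubsection{External-memory heaps}

Tournament trees~\cite{KS96}, bucket heaps~\cite{BFMZ04}, and buffer heaps~\cite{CR18} support all three operations in $O(\frac1B\lg n)$ I/Os. Jiang and Larsen~\cite{JL19} save a factor $\lg\lg n$ using randomization. Iacono, Jacob, and Tsakalidis~\cite{IJT19} reach $O(\sigma/B)$ I/Os for \DK with a more expensive \DM. To our knowledge, none of these comes with a bound of $o(\lg n)$ comparisons for \DK. Lazy B-trees~\cite{RW25} are partition-based, but follow a pointer in every \DK.

\subsubsection{Heaps without Decrease-Key}

Quickheaps~\cite{NP10} and the SimdQuickHeap~\cite{BGW26} are partition-based and have good locality, but their I/O analyses omit \DK. We buffer lists as the latter does. Constant-time insertion by grouping goes back to Alstrup et al.~\cite{AHRT05}. It is achieved in external memory, without \DK, in~\cite{Bro25}.

\section{Heaps without Element Pointers}\label{sec:models}

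Every \INS and every \DK creates a \emph{record}, consisting of the element and its new key. A record is \emph{live} if it is the latest record of an element still in the heap, and \emph{stale} otherwise. Among equal keys, the later record counts as smaller. Hence all keys are distinct, and the live record of an element is its smallest.

\paragraph{Lazy deletion.}
The heap receives records as opaque objects. In unit time it can compare the keys of two records or \emph{test} whether a record is stale. \DM must return the smallest live record. In Dijkstra's algorithm, the test compares the record's key with the tentative distance of its vertex.

\paragraph{External memory.}
The heap has a cache of $M$ words and a disk divided into blocks of $B$ words~\cite{AV88}. An I/O reads or writes one block. A word has $w=\Theta(\lg n)$ bits and can hold a handle or a block address. \DK receives the handle and the new key, and there is no staleness test. For the lower bound, a key is represented by the number of the operation that supplied it, and the heap may compare any two keys supplied so far. It may compute and store arbitrary functions of handles and of these numbers, so hashing and compression are allowed.

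\paragraph{Amortized cost.}
The hypotheses of Theorem~\ref{thm:lb} mean the following. On every sequence of $u$ \DK operations and $v$ other operations that starts from the empty heap and has at most $n$ insertions, the expected number of comparisons and tests is at most $cu+Qv$. In part (b), the expected number of I/Os is at most $t(u+Qv)$.

\section{Partition Heaps with Stale Records}\label{sec:heap}

The heap stores records in unsorted lists $S_1,\dots,S_\ell$, which we call sets. A sorted array holds pivots $p_2<\dots<p_\ell$, and the keys of $S_j$ lie in $[p_j,p_{j+1})$, where $p_1=-\infty$ and $p_{\ell+1}=\infty$. We maintain the sizes $|S_j|$, which count live and stale records alike, and write $s_j=|S_1|+\dots+|S_{j-1}|$.

\subsection{Operations}

\begin{description}
\item[Concatenation Rule (C):] If $3(|S_j|+|S_{j+1}|)\le s_j$, concatenate $S_j$ and $S_{j+1}$ and forget $p_{j+1}$.
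\end{description}
\INS and \DK are identical: they find the set for the new record by binary search and append the record to it. \DM has four steps.
\begin{enumerate}
\item \emph{Clean} $S_1$, that is, remove its stale records. If $S_1$ is now empty, discard it, renumber the sets, and repeat this step.
\item Remove the smallest record of $S_1$, which is the answer. Let $k$ records remain in $S_1$.
\item If $k\ge2$, split $S_1$ into its $\lceil k/2\rceil$ smaller and its $\lfloor k/2\rfloor$ larger records by linear-time selection~\cite{BFPRT73}.
\item Apply (C) in one pass from left to right, and rebuild the pivot array.
\end{enumerate}
To bound the number of stale records, we occasionally \emph{reset} the heap by concatenating all sets and cleaning the result. If $n_0$ records remain, the next reset occurs after $\lfloor n_0/2\rfloor+1$ operations. Initially $n_0=0$. Thus a heap of $n$ elements stores $O(n+1)$ records.

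\begin{lemma}\label{lem:ell}
At all times, $\ell=O(\lg n)$.
\end{lemma}
\begin{proof}
A pair that fails (C) in Step~4 still fails it when its second set grows later in the pass. After the pass, therefore, $s_{j+2}>\frac43s_j$ for $1\le j<\ell$. If $\ell\ge2$, this gives $s_3\ge1$ and $\ell\le3+2\log_{4/3}s_{\ell+1}$. The other operations neither add sets nor remove elements.
\end{proof}

\subsection{Potential}

Stale records inflate $s_j$. Decreasing a single key many times can thus trigger large concatenations, whose results must be split again after a single \DM. The potential of~\cite{BIRW26} can rise by $\Theta(\ell)$ for each record that leaves $S_1$, which would charge $\Theta(\lg n)$ to every \DK. We instead let each stale record cancel one live record after it.

List all stored records by increasing key. A record $x$ is \emph{exposed} if every nonempty interval of the list that ends at $x$ contains more live than stale records. In particular, exposed records are live.

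\begin{fact}\label{f:mono}
Adding a live record, removing a stale record, or removing the first record leaves all other exposed records exposed.
\end{fact}
\begin{proof}
Call the number of live minus the number of stale records in an interval its \emph{surplus}. After the change, every interval that ends at an old record has at least the surplus of some old interval that ended at the same record.
\end{proof}

\begin{fact}\label{f:two}
When one live record $y$ becomes stale, at most two records cease to be exposed.
\end{fact}
\begin{proof}
Only intervals that contain $y$ change, and their surplus drops by two. Let $x_1<x_2<\cdots$ be the exposed records at or after $y$. An interval that contains $y$ and ends at $x_i$, $i\ge3$, splits into three intervals ending at $x_1$, $x_2$, and $x_i$. Its surplus was at least three, so it stays positive.
\end{proof}

Let $e_j$ be the number of exposed records in $S_j$, and let $\lambda_j$ be the number of live records in $S_1,\dots,S_{j-1}$. The algorithm knows neither quantity. The potential is
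\[
 \Phi\;=\;\lambda_{\ell+1}-\sum_{j=1}^{\ell}\min\{e_j,\lambda_j\}.
\]
It lies between zero and the number of live records. The time for a reset and the potential it creates therefore amount to $O(1)$ per operation since the previous reset.

\begin{lemma}\label{lem:concat}
Applying (C) does not increase $\Phi$.
\end{lemma}
\begin{proof}
Let $m=|S_j|+|S_{j+1}|\le s_j/3$. The terms $j$ and $j+1$ of the sum are replaced by $\min\{e_j+e_{j+1},\lambda_j\}$, and nothing else changes. If $\lambda_j\ge m$, the new term is $e_j+e_{j+1}$, which is at least the sum of the old two. If $\lambda_j<m$, then $S_j$ is preceded by $s_j-\lambda_j>2m$ stale records, whereas $S_1,\dots,S_{j+1}$ hold at most $\lambda_j+m<2m$ live records. Hence $e_j=e_{j+1}=0$, and all three terms vanish.
\end{proof}

\subsection{Amortized Cost of Insert and Decrease-Key}

By Lemma~\ref{lem:ell}, both operations take $O(\lg\lg n)$ actual time. An \INS adds a live record and decreases no $e_j$ or $\lambda_j$, so $\Delta\Phi\le1$.

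A \DK adds a live record and makes a larger one stale. The number of live records is unchanged, and no $\lambda_j$ decreases. By Facts~\ref{f:mono} and~\ref{f:two}, at most two records cease to be exposed, so $\Delta\Phi\le2$. We also charge to the operation the eventual removal of the record it made stale. Apart from the binary search, both operations have constant amortized cost.

\subsection{Amortized Cost of Delete-Min}

Apart from removing stale records, the actual time is $O(k+\ell)$. Step~1 does not increase $\Phi$, by Fact~\ref{f:mono}. Step~2 lowers each $\lambda_j$ by at most one and does not decrease $e_j$ for $j\ge2$. The first term of the sum is always zero, so Step~2 increases $\Phi$ by at most $\ell$.

In Step~3, all records of $S_1$ are exposed, since no stale record precedes them. The larger half therefore contributes the new term $\min\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$, and $\Phi$ drops by $\lfloor k/2\rfloor$. Step~4 does not increase $\Phi$, by Lemma~\ref{lem:concat}. Altogether
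\[
 \Delta\Phi\le\ell-\lfloor k/2\rfloor .
\]
After scaling $\Phi$ by a constant, the amortized time is $O(\ell)=O(\lg n)$. This gives the bounds of~\cite{BIRW26} without element pointers.

\subsection{Extensions}

\subsubsection{External Memory}

Here $n$ bounds the number of insertions, and handles are consecutive integers.

A list is stored as a chain of full blocks on disk, followed by fewer than $B$ items in a linked list in the cache. Appending and scanning take $O(1)$ time and $O(1/B)$ I/Os per item, amortized. To concatenate two lists, we join their chains, join their cached parts, and write out a block if $B$ cached items have accumulated. That write is charged to the appends of these items. Joining two nonempty chains takes $O(1)$ I/Os, charged to the first block of the second chain, which is never first again. We use $O(f+\lg n)$ lists at a time, and choose $f=\Theta(M/B)$ so that their cached parts and the pivots fit into a constant fraction of the cache.

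To replace the staleness test, each set $S_j$ has a list $D_j$ of \emph{tombstones}, which are handles of deleted elements. They resemble the delete signals of~\cite{BFMZ04,CR18}, but \DK creates none.
\begin{description}
\item[Invariant (T):] If $S_j$ holds a record of a deleted element, then its handle is in $D_1\cup\dots\cup D_j$.
\end{description}
If an element is still in the heap and has a stale record in $S_1$, then its live record is smaller and also lies in $S_1$. To clean $S_1$, it thus suffices to group $S_1\cup D_1$ by handle and keep the smallest record of each handle that has no tombstone. We group by $O(\sigma)$ stable distribution passes on the base-$f$ digits of the handles, visiting only nonempty buckets. After each pass, items that agree on the processed digits are consecutive. Cleaning therefore costs $O(\sigma)$ time, $O(\sigma/B)$ I/Os, and at most one key comparison per item. Selection consists of scans and stays within the same time and I/O bounds.

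After a cleaning, we move $D_1$ into $D_2$. The handle removed in Step~2 also goes to $D_2$. If $\ell=1$, these tombstones are dropped instead. The two halves in Step~3 get empty tombstone lists, and concatenating two sets concatenates their tombstone lists. All of this preserves (T).

For a tombstone in $D_j$, the number $\ell-j$ never increases, and each cleaning that involves the tombstone either lowers this number or drops the tombstone. So it takes part in $O(\lg n)$ cleanings, which we charge to the \DM that created it. Together with the analysis above, this gives the bounds of Theorem~\ref{thm:em}, except that \INS still costs as much as \DK.

\subsubsection{Constant-Time Insert}

Call the structure described so far the \emph{core}, and let $\gamma=\max\{1,\lceil\lg\lg n\rceil\}$. We collect insertions outside the core, in groups of $\Gamma\ge\gamma$ consecutive ones. When a group is complete and has $k\ge1$ live records left, we select the $\lceil k/\gamma\rceil$ smallest. We insert them into the core together with a \emph{sentinel}, a dummy element whose key immediately follows the largest selected key. The other records become \emph{dormant}. This takes $O(\Gamma)$ comparisons, or $O(1)$ per \INS.

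A \DK sends its record to the core, where it counts as an \INS if the element had no record there. A \DM first moves the smallest live record of the incomplete group, if any, into the core. It then calls \DM on the core until the result is not a sentinel. Each returned sentinel \emph{wakes} its group: the dormant records that are still live are inserted into the core. The answer is correct, because every live record outside the core is larger than one inside.

When a sentinel is returned, all $\lceil k/\gamma\rceil$ selected elements of its group have been deleted. We charge the waking to their deletions. Each pays for at most one \DM and $\gamma$ insertions in the core. Since $\gamma^2=O(\lg n)$, the bounds for \DM are unchanged.

In the lazy-deletion model we take $\Gamma=\gamma$ and store groups as unsorted lists. Resets are scheduled by the user's operations. A reset also drops the sentinels, moves all live records into the single set, recomputes $\gamma$, and starts a new group. This costs $O(1)$ per record and lets $n$ be the current size. Theorem~\ref{thm:lazy} follows.

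In external memory we take $\Gamma=\Theta(M)$ and write the dormant records of a group consecutively to disk. The incomplete group is a Fibonacci heap in the cache, and a \DK on one of its members is performed there. A dormant record is then live unless a \DK with its handle has been sent to the core.

We log these handles in a buffered repository tree~\cite{BGVW00}, here an $f$-ary tree of height $O(\sigma)$ whose leaves are the groups. Every node has a buffer, and every leaf has one bit per element. Handles enter the root buffer, which is in the cache. A buffer with at least $\Gamma$ handles is flushed to the children or, at a leaf, to the bits. Flushing $s$ handles takes $O(s+\Gamma)$ time and $O((s+\Gamma)/B)$ I/Os, so each handle costs $O(\sigma)$ time and $O(\sigma/B)$ I/Os. Before waking a group, we flush the $O(\sigma)$ buffers on the path to its leaf, and charge this and the reading of the group to its $\Gamma$ insertions. Theorem~\ref{thm:em} follows.

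\section{Lower Bounds}\label{sec:lb}

We prove Theorem~\ref{thm:lb} with a sequence that keeps elements in $g$ key ranges, called levels, which are emptied on very different time scales. Almost every \DK moves an element to the front of its own level, and that level is random.

To analyze one such operation, we apply it to an \emph{intruder} instead, an element whose handle says nothing about the level. The heap must then find the level by $\Omega(\lg g)$ comparisons. We show that a heap without element pointers usually cannot tell the intruder from the intended element in time. It therefore makes these comparisons in the original sequence as well.

\subsection{The Hard Sequence}

We may take $Q$ to be an integer. For part (a), set $M=1$ and $\eps=1/2$, and omit the term $1/\sqrt t$ below. For a sufficiently small constant $\eta>0$, let
\[
 g=\Bigl\lfloor\eta\min\Bigl\{\frac1{\sqrt t},\frac{\lg n}{\lg Q}\Bigr\}\Bigr\rfloor,\qquad
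 r=\bigl\lfloor n^{\eps/(4g)}\bigr\rfloor,\qquad
 R=2(g+1)rQ,\qquad L_i=MR^{i+1}.
\]
Our goal is $c\ge\frac14\lg g-O(1)$. We may thus assume that $g$, and hence $n$, exceeds a large constant, and that $c\le g\le Q$. For $\eta\le\eps/32$ we have
\begin{equation}\label{eq:r}
 r\ge Q^8,\qquad \lg r\ge\frac{\eps\lg n}{5g},\qquad R\le r^2 .
\end{equation}
The sequence has $N=L_g\le Mr^{4g}\le n$ \emph{steps}. For $0\le i\le g$, cut the steps into intervals of length $L_i$, the \emph{phases of level~$i$}. Such a phase owns $L_i/R$ \emph{columns} of $r$ \emph{slots} each. In total there are $(g+1)Nr/R=N/(2Q)$ slots.

Every slot has two sides, $0$ and $1$. We assign $N/Q$ elements to the sides of the slots by a uniformly random bijection. For each slot, an independent uniform bit chooses the side whose element is \emph{active}. The other element is its \emph{twin}.

The sequence first inserts all elements in a fixed order, with fixed keys larger than all later ones. Then step $\tau=1,\dots,N$ does the following.
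\begin{enumerate}
\item For each phase that begins at $\tau$, decrease the keys of its active elements, slot by slot.
\item Draw $z_\tau\in\{1,\dots,g\}$ and $a_\tau\in\{1,\dots,r\}$ uniformly and independently. In the phase of level $z_\tau$ containing $\tau$, take slot $a_\tau$ of column $\tau\bmod L_{z_\tau-1}$, and decrease the key of its active element. Call the new key $\kappa_\tau$.
\item For each phase that ends at $\tau$, in order of increasing level, call \DM once per slot.
\end{enumerate}
If operation number $o$ decreases an element of a phase $P$ of level $i$, the new key is the triple $(\operatorname{end}(P),i,-o)$, where $\operatorname{end}(P)$ is the last step of $P$. We call $i$ the level of the key. Triples are ordered lexicographically. Hence every \DK is legal, and the \DM operations for a phase return exactly its active elements.

The sequence has $u=N+N/(2Q)$ \DK operations and $v=3N/(2Q)$ others. In expectation, the heap therefore makes
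\begin{equation}\label{eq:cost}
 \text{at most $(c+2)N$ comparisons and tests, and at most $3tN$ I/Os.}
\end{equation}

The \emph{window} of step $\tau$ is the phase of level $z_\tau-1$ that contains $\tau$. Steps with the same window use different columns. The \emph{deadline} of $\tau$ is the end of the last \DM for its window. Let $d=\lfloor\lg g\rfloor-5$, and call $\tau$ \emph{cheap} if $\kappa_\tau$ takes part in at most $d$ comparisons until the deadline. We will prove, in both models, that
\begin{equation}\label{eq:goal}
 \text{the expected number of cheap steps is at most $N/2$.}
\end{equation}
A comparison involves two keys, so \eqref{eq:cost} and \eqref{eq:goal} give $(c+2)N\ge(d+1)N/4$. Thus $c\ge\frac14\lg g-\frac{13}4$, which is Theorem~\ref{thm:lb}.

\subsection{Intruders}

The \emph{$\tau$-intruder sequence} is generated in the same way, except that $\kappa_\tau$ is given to the twin in the chosen slot and the sequence stops at the deadline of $\tau$. This sequence is legal, and its \DM operations return the same elements as before. On intruder sequences we use only the correctness of the heap, not its cost bounds.

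\begin{lemma}\label{lem:intruder}
In the $\tau$-intruder sequence, $\tau$ is cheap with probability at most $1/16$.
\end{lemma}
\begin{proof}
Write $z=z_\tau$ and $\kappa=\kappa_\tau$. We first show that by the deadline the heap has compared $\kappa$ with another key of level $z-1$ or $z$.

Let $\kappa^*<\kappa$ be the key removed by the last \DM. All keys removed earlier are smaller than $\kappa^*$. Suppose that $\kappa$ is never compared with a key in $[\kappa^*,\kappa)$. Lowering $\kappa$ to just below $\kappa^*$ then changes the outcome of no comparison or test, but makes the last answer wrong. So $\kappa$ is compared with some $\kappa'\in[\kappa^*,\kappa)$. The phase of $\kappa'$ has begun and does not end before the window, so it contains the last step of the window. Phases are nested, so a level below $z-1$ would give $\kappa'<\kappa^*$, and a level above $z$ would give $\kappa'>\kappa$. This proves the claim.

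Now fix the random bits of the heap, the active element of every slot, the choices at all other steps, and the identity of the intruder. Given the active elements, the twin in any slot is uniform among the inactive elements. The intruder's identity is thus independent of $z$, and $z$ remains uniform.

The $g$ possible sequences differ only in the value of $\kappa$ and in where they stop. The runs of the heap are therefore paths from the root of one binary tree, which branches only where $\kappa$ is compared with another key. If $\tau$ is cheap for the value $z$, then one of the first $d$ branching nodes on its path compares $\kappa$ with a key of level $z-1$ or $z$. Fewer than $2^d$ nodes are among the first $d$ on some path, and each serves at most two values of $z$. The probability is at most $2^{d+1}/g\le1/16$.
\end{proof}

\subsection{Lazy Deletion}

\begin{lemma}
Statement \eqref{eq:goal} holds in the lazy-deletion model.
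\end{lemma}
\begin{proof}
Run the heap on the original sequence and on the $\tau$-intruder sequence with the same random choices. Let $\rho$ and $\rho'$ be the live records of the active element and of its twin just before $\kappa_\tau$ is supplied. Until the deadline, these are the only two records whose staleness differs between the runs. Call $\tau$ \emph{noticed} if the original run tests $\rho$ or $\rho'$ between the arrival of $\kappa_\tau$ and the deadline. If $\tau$ is not noticed, the runs coincide. By Lemma~\ref{lem:intruder}, it suffices to show that at most $N/4$ steps are noticed in expectation. Let $T$ be the number of tests in the original run.

Given that run and the values $z_\tau,a_\tau$, the record $\rho'$ is uniform among the $N/(2Q)$ records of inactive elements. Any one test falls into the windows of at most $\sum_{i<g}L_i\le2N/R$ steps. So the expected number of steps noticed through $\rho'$ is at most $4Q\,\mathbb E[T]/R\le\mathbb E[T]/r$.

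For $\rho$, fix everything except $a_\tau$. Then $\rho$ is uniform among $r$ candidates, one per slot of the column, and until the deadline the run does not depend on $a_\tau$ before $\rho$ is tested. With probability at most $1/\sqrt r$, it is among the first $\sqrt r$ distinct candidates tested. If it is tested later but before the deadline, then more than $\sqrt r$ tests are spent on the candidates of $\tau$. A test counts in this way for at most one step, because the record determines the column and the time determines the window. Hence at most $(N+\mathbb E[T])/\sqrt r$ steps are noticed through $\rho$ in expectation.

By \eqref{eq:r} and \eqref{eq:cost}, the total is at most $(2c+5)N/\sqrt r\le N/4$.
\end{proof}

\subsection{External Memory}

An external-memory heap sees the handles and may look them up in tables on disk. We model this by a game in which Bob knows the active sides and Alice knows the recent operations.

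Bob holds $x=(x_1,\dots,x_k)$ with $x_j\in\{0,1\}^r$. Alice holds $a\in\{1,\dots,r\}^k$ and $y\in\{0,1\}^k$. Under the distribution $\mu$, the inputs $x$ and $a$ are uniform and independent, and $y_j=x_j[a_j]$ for all $j$. The distribution $\mu_j$ arises from $\mu$ by flipping $y_j$.

\begin{lemma}\label{lem:comm}
Consider a deterministic protocol with transcript $\Pi$. Suppose that, in expectation under $\mu$, Alice sends $\alpha$ bits and both players together send $\beta$ bits. Then for all sets $C_1,\dots,C_k$ of transcripts,
\[
 \sum_{j=1}^k\mu(\Pi\in C_j)\;\le\;3\sum_{j=1}^k\mu_j(\Pi\in C_j)+\frac{2(\alpha+k)}{\lg r}+\frac{13(\beta+k)}{\sqrt r}.
\]
\end{lemma}
\begin{proof}
Let $V_j=(\Pi,a_{<j},y_{<j},x_{>j})$ and $U_j=(\Pi,a,y,x_{>j})$. The inputs with a given transcript form a product of a set of inputs for Alice and a set of inputs for Bob. For a value of $V_j$, let $X$ consist of those $x$ in Bob's set that have the given $x_{>j}$ and satisfy $x_l[a_l]=y_l$ for all $l<j$. Call a pair $(i,b)$ \emph{forced} if $x_j[i]=b$ for more than three quarters of the $x\in X$. The set $F_j$ of forced pairs is a function of $V_j$.

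Take a value of $U_j$ that is possible under $\mu$. Under $\mu$, it arises exactly from the $x\in X$ with $x_j[a_j]=y_j$. Under $\mu_j$, it arises exactly from the other $x\in X$. Both distributions make $(a,x)$ uniform. So if $(a_j,y_j)\notin F_j$, the value is at most three times as likely under $\mu$ as under $\mu_j$. Summing over these values gives
\[
 \mu(\Pi\in C_j)\le3\mu_j(\Pi\in C_j)+p_j+q_j ,
\]
where $p_j$ and $q_j$ are the $\mu$-probabilities that $(a_j,y_j)\in F_j$ with $|F_j|\le\sqrt r$ and with $|F_j|>\sqrt r$, respectively. We bound both using entropy under $\mu$. Messages are prefix-free, so $H(\Pi\mid x)\le\alpha$ and $H(\Pi)\le\beta$.

\emph{Few forced pairs.} Given $V_j$ and the event that defines $p_j$, the index $a_j$ has at most $\sqrt r$ possible values. Hence $H(a_j\mid V_j)\le1+(1-p_j/2)\lg r$. Since $V_j$ is a function of $(\Pi,x,a_{<j})$,
\[
 \sum_jH(a_j\mid V_j)\;\ge\;\sum_jH(a_j\mid\Pi,x,a_{<j})\;=\;H(a\mid\Pi,x)\;\ge\;k\lg r-\alpha .
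\]
It follows that $\sum_jp_j\le2(\alpha+k)/\lg r$.

\emph{Many forced pairs.} The event that defines $q_j$ is determined by $U_j$. Given a value of $U_j$ in this event, $x$ is uniform on more than three quarters of $X$. Each forced pair fails on less than a quarter of $X$, and so with conditional probability below $1/3$. Thus more than $\sqrt r$ bits of $x_j$ have conditional entropy at most that of a coin with bias $1/3$, which is below $12/13$. This gives $H(x_j\mid U_j)\le r-q_j\sqrt r/13$. On the other hand,
\[
 \sum_jH(x_j\mid U_j)\;=\;H(x\mid\Pi,a,y)\;\ge\;H(x\mid a)-H(\Pi)-H(y)\;\ge\;kr-\beta-k .
\]
It follows that $\sum_jq_j\le13(\beta+k)/\sqrt r$.
\end{proof}

\begin{lemma}
Statement \eqref{eq:goal} holds under the hypotheses of Theorem~\ref{thm:lb}(b).
\end{lemma}
\begin{proof}
Let $I$ be a phase of level less than $g$. Fix the random bits of the heap, the bijection between elements and sides, and all $z_\tau$. Let $\tau_1,\dots,\tau_k$ be the steps whose window is $I$. They use $k$ different columns. Fix also the bits of all slots outside these columns, and $a_\tau$ for all other steps. What remains random are the bits $x$ of the $k$ columns and the choices $a=(a_{\tau_1},\dots,a_{\tau_k})$.

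Let $y_j$ be the side of the element that receives $\kappa_{\tau_j}$. Then $(a,y,x)$ has distribution $\mu$ in the original sequence and $\mu_j$ in the $\tau_j$-intruder sequence.

The players simulate the heap from item~2 of the first step of $I$ until the deadline. The cache and disk at the start of this period are functions of $x$. The operations during the period are functions of $(a,y)$, because all handles were issued during the fixed initial insertions. All keys, and hence all outcomes of comparisons, are fixed.

Bob sends the contents of the cache, and Alice runs the heap. When it reads a block that she has not yet written, she sends a flag bit and the address, and Bob replies with the block. At the end she sends a flag bit and $k$ bits saying which of $\tau_1,\dots,\tau_k$ were cheap. Let $C_j$ be the set of transcripts that declare $\tau_j$ cheap. If $m_I$ is the expected number of I/Os in the period under $\mu$, then
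\[
 \alpha\le2w\,m_I+1+k,\qquad \beta\le\alpha+Bw\,m_I+Mw .
\]

Apply Lemma~\ref{lem:comm}, average over the fixed choices, and sum over all $I$. Every step has exactly one window, so the values $k$ sum to $N$, and the left-hand sides sum to the expected number of cheap steps. By Lemma~\ref{lem:intruder}, the terms $\mu_j(\Pi\in C_j)$ sum to at most $N/16$. There are at most $2N/L_0\le N/M$ phases $I$. Each I/O lies in at most $g$ of their periods, so by \eqref{eq:cost} the $m_I$ sum to at most $3gtN$. The expected fraction of cheap steps is therefore at most
\[
 \frac3{16}+\frac{2(6gtw+3)}{\lg r}+\frac{13(6gtw+3+3gtBw+w)}{\sqrt r}.
\]
By \eqref{eq:r} and $g^2t\le\eta^2$, the second term is at most $60\eta^2w/(\eps\lg n)+6/\lg r$. This is below $1/8$ for small $\eta$ and large $n$. Since $g\le Q$, $t\le tB\le Q$, and $w=O(Q)$, the third term is $O(Q^3/Q^4)$, which is also below $1/8$ for large $n$. The sum is less than $1/2$.
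\end{proof}

This completes the proof of Theorem~\ref{thm:lb}.

\section{Conclusion}

Partition-based heaps need no pointers to their elements. Without such pointers they attain the optimal amortized bounds: $O(1)$ for \INS, $\Theta(\lg\lg n)$ for \DK, and $\Theta(\lg n)$ for \DM.

In external memory our bounds leave one range of I/O costs open. If the number $t$ of I/Os per \DK tends to zero more slowly than every power of $1/\lg n$, we prove only $\Omega(\lg(1/t))$ comparisons. We expect $\Omega(\lg\lg n)$ to hold there too. The loss arises because our proof lets one I/O serve all $g$ levels at once.

We have also not tried to optimize the I/Os of \DM or to remove the factor $\sigma$ from its running time. Finally, Theorem~\ref{thm:lb} does not apply to structures that follow every handle, so it does not decide the question raised in~\cite{BIRW26} about pointer machines of constant indegree.

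\end{document}
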